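\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Nonlinear noise scaling and noise thresholds for period-tupling cascades of the complex quadratic map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isaeva, Kuznetsov and Osbaldestin described the effect of noise on complex period tripling by a constant $\gamma=12.2066\ldots$, obtained to first order in the noise amplitude. We prove a nonlinear scaling law for every stationary cascade in the Mandelbrot set: the renormalized noisy orbit converges to a universal planar diffusion. For non-real cascades the limit does not depend on the anisotropy of the noise. We then determine, within a factor $16$, the largest bounded noise that any attracting cycle of the quadratic map withstands forever, and we obtain a uniform law for finite observation times. Along a cascade the first threshold scales with a constant $\gamma_1$ that is strictly larger than both $\gamma$ and the modulus of the parameter scaling constant. The crossover from $\gamma$ to $\gamma_1$ is found explicitly.
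\end{abstract}

\section{INTRODUCTION}

Near the limit of a period-doubling cascade, a single fixed point of the renormalization group (RG) determines the dynamics on all small scales~\cite{F}. Noise is a relevant perturbation of this fixed point. Its scaling constant was found by Crutchfield et al.~\cite{CNR} and Shraiman et al.~\cite{SWM}, and rigorous treatments followed~\cite{VSK,CL,DEL}. In particular, D\'{\i}az-Espinosa and de la Llave~\cite{DEL} proved a central limit theorem for real maps with noise so weak that the response is linear.

The complex quadratic map $f(z)=\lambda-z^2$ has infinitely many cascades, one for each small copy of the Mandelbrot set. They include the period tripling of Golberg, Sinai and Khanin~\cite{GSK} and the higher tuplings~\cite{CM}. Their deterministic universality is now a theorem, due to Lyubich~\cite{L} and Dudko and Lyubich~\cite{DL}. The noisy map
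\begin{equation}\label{model}
z_{n}=\lambda-z_{n-1}^2+\eps\xi_n
\end{equation}
was studied at the tripling point by Isaeva, Kuznetsov and Osbaldestin~\cite{IKO}. They derived an RG equation for the mean square response to first order in $\eps$, solved it numerically, and concluded that each further level of the cascade requires noise smaller by the factor $\gamma=12.2066\ldots$ They also proposed to treat other cascades, and the effect of noise on the Mandelbrot set in general.

For $|\xi_n|\le1$ the latter problem belongs to random holomorphic dynamics. An attracting cycle survives forever up to a critical amplitude $\eps_\infty(\lambda)$, called the bifurcation radius. It equals $1/4$ at $\lambda=0$~\cite{BBR,LZ}. Watanabe~\cite{W} proved that it never exceeds the distance to the boundary of the Mandelbrot set, computed it on a real segment, and estimated it for several low periods. We know of no earlier two-sided estimate valid for all periods.

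In this paper we address both problems. Section~2 constructs the constant $\gamma$ for every cascade and proves the scaling law without linearization in the noise (Theorems~\ref{T1} and~\ref{T2}). Section~3 estimates the tolerated noise for every attracting cycle and every sufficiently long observation time, with constants independent of the cycle (Theorem~\ref{T3}). It then shows that the factor per level depends on how long one observes, and equals $\gamma_1>\gamma$ for unlimited time (Theorem~\ref{T4}).

Several of our tools are borrowed. The inverse branches below are Feigenbaum's presentation functions~\cite{F2}. Their use with the thermodynamic formalism goes back to~\cite{VSK}. A family of noise operators, with inequalities between their leading eigenvalues, is central to~\cite{DEL}. The functional $K(t)$ of Section~3 is the one by which Montgomery-Smith~\cite{MS} described the tails of linear random sums.

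\section{RENORMALIZATION GROUP ANALYSIS}

Fix a copy of the Mandelbrot set of period $p\ge2$, primitive or satellite. Repeated tuning gives superstable parameters $\lambda_k$ of period $p^k$, with limit $\lambda_c$. We call the cascade \emph{non-real} if $\lambda_c\notin\R$. All satellite $p$-tuplings of the main cardioid with $p\ge3$ are non-real. Put
\[
f_k(z)=A_kf^{p^k}(z/A_k),\qquad A_k=(f^{p^k-1})'(\lambda).
\]
Then $f_k(z)=f_k(0)-z^2+\dots$ and $f_{k+1}(z)=\alpha_kf_k^p(z/\alpha_k)$, where $\alpha_k=A_{k+1}/A_k=(f_k^{p-1})'(f_k(0))$. The letters $C$, $c$ and $\theta<1$ denote positive constants that may change from line to line, and $\asymp$ means equality up to a bounded factor.

We use deterministic universality in the following form. It expresses the hyperbolicity of the RG fixed point, with one unstable eigenvalue $\delta$, and the transversality of the quadratic family to the stable manifold. These are proved in~\cite{L} under a priori bounds, which~\cite[Theorems A and C]{DL} establishes for all our cascades.
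\begin{itemize}
\item[(R1)] There is a quadratic-like map $g(z)=\alpha g^p(z/\alpha)$, hybrid equivalent to $\lambda_c-z^2$. We denote its filled Julia set by $\cK$.
\item[(R2)] Let $\lambda=\lambda_c+\mu\delta^{-k}$ with $|\mu|\le\mu_0$. On a fixed neighborhood of $\cK$,
\[
\|f_i-g\|\le C(\theta^i+|\mu|\theta^{k-i})\qquad(i_0\le i\le k),
\]
and $f_k\to g_\mu$ as $k\to\infty$, uniformly in $\mu$. The maps $g_\mu$ form the unstable manifold, and $g_0=g$.
\item[(R3)] The limit $\mu_*=\lim\delta^k(\lambda_k-\lambda_c)$ exists. For large $m$, the critical point of the quadratic-like map $g_{\mu_*\delta^{-m}}$ has exact period $p^m$.
\end{itemize}
We are free to increase $i_0$ and to decrease $\mu_0$.

Let us first find coordinates that remove the deterministic motion between two returns to the critical point. By renormalizability, there are univalent maps $\psi_1,\dots,\psi_p$ near $\cK$ with
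\begin{equation}\label{psi}
\psi_d(g(x))=g^d(x/\alpha),\qquad \psi_p(w)=w/\alpha,\qquad \psi_d(\cK)\subset\cK .
\end{equation}
Write $g:V_1\to V_0$ and $V_n=g^{-n}(V_0)$. Choose $n_0$ such that the $\psi_d$ are univalent on $V_{n_0}$, take values in $V_1$, and satisfy~\eqref{psi} on $V_{n_0+1}$. Iterating the fixed-point equation gives $\psi_d(V_n)\subset V_{p(n-n_0)}$, which lies in $V_{n+4}$ for large $n$. For such $n$ put $V=V_{n+1}$ and $U=V_{n+3}$. Then
\[
\overline U\subset V,\qquad g(\overline U)\subset V,\qquad \psi_d(\overline V)\subset U,
\]
so the $\psi_d$ contract the hyperbolic metric of $V$ uniformly. For $i\ge i_0$ the map $f_i$ has branches $\psi_{i,d}$ with the same properties, within $C\|f_i-g\|$ of $\psi_d$. They satisfy $\psi_{i,d}(f_{i+1}(x))=f_i^d(x/\alpha_i)$.

With $N=p^k$, we obtain univalent maps $\Psi_{k,j}$ on $V$, $1\le j\le N$, such that
\begin{equation}\label{Psi}
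\Psi_{k,j}(f_k(x))=f^j(x/A_k)\ \text{ for $x$ near }\overline U,\qquad
\Psi_{k+1,(d-1)N+j}=\Psi_{k,j}\circ\psi_{k,d}.
\end{equation}
To start this recursion, take $\lambda=\lambda_c$ and a fixed level $i\geq i_0$. The maps $\Psi_{i,j}$ exist near the filled Julia set of $f_i$. A long composition $\psi_{i,d}\circ\psi_{i+1,d'}\circ\cdots$ sends $\overline V$ to a small set containing a postcritical point of $f_i$. Hence at some later level the $\Psi$'s exist on a neighborhood of $\overline V$. This persists for $\lambda$ near $\lambda_c$, and we take that level as $i_0$.

A kick at step $j$ is transmitted to the coordinate $w$ with the factor $b_j(w)=1/\Psi_{k,j}'(w)$. We therefore study the sums
\[
Z_{k,s}=\sum_{j=1}^N|b_j|^s\quad(s>0),\qquad Y_{k,s}=\sum_{j=1}^Nb_j^{\,s}\quad(s=1,2)
\]
and the corresponding operators
\[
\cL_s\phi=\sum_{d=1}^p|\psi_d'|^{-s}\,\phi\circ\psi_d,\qquad
\cM_s\phi=\sum_{d=1}^p(\psi_d')^{-s}\,\phi\circ\psi_d .
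\]
All estimates are on compact subsets of $V$, and $\|\phi\|$ is the Lipschitz norm there. By Koebe's distortion theorem, $\log\Psi'$ has a bounded Lipschitz constant for every univalent $\Psi$ on $V$. Consequently $\log Z_{k,s}$ has a bounded Lipschitz constant, and $\|Y_{k,s}\|\le CZ_{k,s}(0)$.

For a word $u$ of length $|u|$, let $\psi_u$ be the corresponding composition and $m_u$ the multiplier of its fixed point. Put $v=g(0)\ne0$. The map $\psi_p$ fixes $0$ with multiplier $\alpha^{-1}$. Expanding~\eqref{psi} at $x=0$ shows that $\psi_1$ fixes $v$ with multiplier $\alpha^{-2}$. The points $\psi_u(v)$ form the critical orbit of $g$. Its closure $P$ is the attractor of the $\psi_d$; it contains $0$, has no isolated points, and satisfies $g(P)\subset P$.

Code $P$ by sequences of $p$ symbols, so that the weights become H\"older functions on the full shift. The Ruelle--Perron--Frobenius theorem~\cite[Theorem 2.2]{PP} gives a number $\Lambda(s)>0$, a positive function $h_s$ and a positive functional $\langle\cdot\rangle_s$ with
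\begin{equation}\label{RPF}
\Lambda(s)^{-n}\cL_s^n\phi=\langle\phi\rangle_s\,h_s+O(\theta^n\|\phi\|).
\end{equation}
Moreover, $\log\Lambda(s)$ is real analytic~\cite[Proposition 4.7]{PP}. The complex version of the theorem~\cite[Theorem 4.5]{PP} gives an alternative. Either
\begin{equation}\label{gap}
|\cM_s^n\phi|\le C\theta^n\Lambda(s)^n\|\phi\|,
\end{equation}
or the phase of the weight is cohomologous to a constant $\vartheta$. In the second case
\begin{equation}\label{coh}
(m_u/|m_u|)^s=e^{i\vartheta|u|}\quad\text{for every word }u.
\end{equation}

Both~\eqref{RPF} and~\eqref{gap} extend from $P$ to compact subsets of $V$. Indeed,
\[
\cL_s^{n+n'}\phi(w)=\sum_{|u|=n}|\psi_u'(w)|^{-s}(\cL_s^{n'}\phi)(\psi_u(w)).
\]
Replacing $\psi_u(w)$ by $\psi_u(v)\in P$ costs $O(\theta^n\Lambda(s)^{n+n'}\|\phi\|)$. Hence $\Lambda(s)^{-n-n'}\cL_s^{n+n'}\phi=\langle\phi\rangle_sh_{s,n}+O((\theta^n+\theta^{n'})\|\phi\|)$, with $h_{s,n}\asymp1$ independent of $\phi$ and $n'$. So the $h_{s,n}$ form a Cauchy sequence, and~\eqref{RPF} follows on $V$. The same replacement works for $\cM_s$. We normalize $h_s(0)=1$ and define
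\begin{equation}\label{gamma}
\gamma_s=\Lambda(s)^{1/s},\qquad\gamma=\gamma_2 .
\end{equation}
For tripling, $\Phi=h_2\circ g$ is a positive solution of Eq.~(13) of~\cite{IKO} with $\Omega=\Lambda(2)$. Thus $\gamma$ is the constant computed there.

Next we show that~\eqref{coh} forces $\lambda_c$ to be real, and is impossible for $s=1$. Suppose that it holds. The multipliers $\alpha^{-1}$ and $\alpha^{-2}$ give $\alpha^s>0$ and $e^{i\vartheta}=1$. Hence $\alpha$ is real and $m_u^s>0$ for all $u$. The fixed point of $\alpha^{-n}\psi_u$ tends to $0$ as $n\to\infty$, so $\psi_u'(0)^s>0$ for all $u$. By the chain rule and continuity,
\begin{equation}\label{real}
(\psi_d')^s>0\quad\text{on }P,\qquad d=1,\dots,p.
\end{equation}

The map $\psi_1$ is not affine. Otherwise~\eqref{psi} would give $g(x)=v-x^2$, and a quadratic polynomial cannot satisfy (R1). Thus $\psi_1'(w)=\psi_1'(0)+aw^l+\dots$ with $a\ne0$ and $l\ge1$. For $y\in P$ all the points $\alpha^{-n}y$ lie in $P$, so~\eqref{real} makes $ay^l$ real. Therefore $P$ lies on finitely many lines through $0$, and near $v$ it lies on the single line $v\R$. It follows that $\psi_1^{n'}(P)\subset v\R$ for some $n'$. Apply this to the points $\alpha^{-n}y$ and let $n\to\infty$. We get $y\,(\psi_1^{n'})'(0)\in v\R$, and the derivative is real. Hence $P\subset v\R$.

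Rescale so that $v=1$. Since $g(P)\subset P\subset\R$ and $P$ has no isolated points, $g$ commutes with complex conjugation on a symmetric neighborhood of $P$. For large $n$ this neighborhood contains $U/\alpha^n$ and its first $p^n$ images. So the mirror image of the renormalization $g^{p^n}|\,U/\alpha^n$ is again a renormalization of $g$ of period $p^n$. Two renormalizations of the same period have the same filled Julia set~\cite[Theorem 7.1]{McM}; this passes from polynomials to $g$ by straightening. Thus $\cK$ is symmetric and $g$ commutes with conjugation near $\cK$. By uniqueness of straightening, $\lambda_c$ is real.

If $s=1$, then~\eqref{real} and $\psi_2=g\circ\psi_1$ also give $g'(1)=\psi_2'(1)/\psi_1'(1)>0$. The set $\cK\cap\R$ is an invariant interval on which $0$ is the only critical point. So $0$ is a minimum, and $g\ge1$ on this interval. This contradicts $g^p(0)=1/\alpha<1$. We conclude that~\eqref{gap} holds for $s=1$ in every cascade, and for $s=2$ in every non-real cascade.

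We now pass from $g$ to the quadratic map. Compare a composition of the $\psi_{l,d}$ over the levels $i\le l<k-m$ with the same composition of the $\psi_d$. The distances $e_l$ between corresponding intermediate points obey $e_l\le\theta e_{l+1}+C\|f_l-g\|$. By (R2), the final points and the logarithms of the two derivatives differ by $O(\theta^i+\theta^m)$. Hence
\begin{align}
Z_{k-m,s}&=e^{O(\theta^i+\theta^m)}\,\cL_s^{k-m-i}Z_{i,s},\label{Zc}\\
Y_{k-m,s}&=\cM_s^{k-m-i}Y_{i,s}+O\big((\theta^i+\theta^m)\,Z_{k-m,s}\big).\label{Yc}
\end{align}
The choice $i=i_0$, $m=0$ gives $Z_{k,s}\asymp\Lambda(s)^k$. If~\eqref{gap} holds, take $i=m=\lfloor k/3\rfloor$ in~\eqref{Yc}. The remaining $m$ levels multiply the bound by $O(\Lambda(s)^m)$, so $|Y_{k,s}|\le C\theta^k\Lambda(s)^k$.

To find the limit of $\gamma^{-2k}Z_{k,2}$, let $\cL^{\mu}$ be the operator $\cL_2$ built from the branches of $g_\mu$, and put
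\[
H^{(m)}_\mu=\gamma^{-2m}\cL^{\mu/\delta}\cdots\cL^{\mu/\delta^m}h_2 .
\]
Fix $i$ and $m$ and let $k\to\infty$. By (R2), \eqref{RPF} and~\eqref{Zc}, every limit point of $\gamma^{-2k}Z_{k,2}$ equals $C_iH_\mu^{(m)}e^{O(\theta^i+\theta^m)}$. Here $C_i=\gamma^{-2i}\langle Z_{i,2}\rangle_2$ is evaluated at $\lambda_c$. Since $i$ and $m$ are arbitrary and $H_0^{(m)}=h_2$, we get $C_i\to C_*>0$, $H^{(m)}_\mu\to H_\mu>0$, and $\gamma^{-2k}Z_{k,2}\to C_*H_\mu$.

We also need to know how these sums are spread over time. A word $u=(d_1,\dots,d_m)$ defines the interval $I_u\subset[0,1)$ of numbers whose leading base-$p$ digits are $d_1-1,\dots,d_m-1$. Call the set of $j$ with $(j-1)/N\in I_u$ a \emph{block}. By~\eqref{Psi},
\begin{equation}\label{block}
\sum_{j\in\text{block}}|b_j|^s=|\tilde\psi_u'|^{-s}\,Z_{k-m,s}\circ\tilde\psi_u,\qquad
\tilde\psi_u=\psi_{k-m,d_m}\circ\cdots\circ\psi_{k-1,d_1},
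\end{equation}
for $m\le k-i_0$, and similarly for $Y$. Each of the $p$ sub-blocks therefore carries at least a fixed fraction of this sum. So a block of depth $m$ carries at most $C\theta^m$ of the total, and
\begin{equation}\label{max}
\max_j|b_j|^s\le C\theta^k\Lambda(s)^k .
\end{equation}
For $s'>s$ we have $Z_{k,s'}\le Z_{k,s}\max_j|b_j|^{s'-s}$, whence $\gamma_{s'}<\gamma_s$. The Cauchy--Schwarz inequality gives $\gamma_1\le\sqrt p\,\gamma$. We have proved the following.

\begin{theorem}\label{T1}
For every cascade the constants $\gamma_s$ decrease strictly with $s$, and $\gamma<\gamma_1\le\sqrt p\,\gamma$. Uniformly for $|\mu|\le\mu_0$ and on compact subsets of $V$,
\[
Z_{k,s}\asymp\gamma_s^{sk},\qquad \gamma^{-2k}Z_{k,2}\to C_*H_\mu,\qquad |Y_{k,1}|\le C\theta^k\gamma_1^k .
\]
If the cascade is non-real, then also $|Y_{k,2}|\le C\theta^k\gamma^{2k}$.
\end{theorem}

Let us turn to the nonlinear problem. Let the $\xi_n$ be independent and identically distributed, with $\E\xi_n=0$ and $\E|\xi_n|^2=1$. The number $\kappa=\E\xi_n^2$ measures their anisotropy. Take
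\begin{equation}\label{scale}
\lambda=\lambda_c+\mu\delta^{-k},\qquad \eps=\sigma C_*^{-1/2}\gamma^{-k},\qquad z_0=x/A_k,\quad x\in U,
\end{equation}
with any fixed $\sigma>0$. By (R2), $A_k/\alpha^k$ has a nonzero limit. Write $z_j=\Psi_{k,j}(W_j)$ for $1\le j\le N$. While the $W_j$ stay in $V$, Eq.~\eqref{model} is exactly equivalent to
\begin{equation}\label{chain}
W_0=f_k(x),\qquad W_j=\Psi_{k,j}^{-1}\big(\Psi_{k,j}(W_{j-1})+\eps\xi_j\big).
\end{equation}
The final value is $W_N=A_kz_N$, and it serves as $x$ for the next $N$ steps.

By~\eqref{block} and Theorem~\ref{T1}, the sum of $\eps^2|b_j(w)|^2$ over a block converges to $\sigma^2H_\mu^u(w)$, where $H^u_\mu$ depends only on the unstable manifold. These limits are additive in $u$, positive, and $O(\theta^{|u|})$. For each $w$ they therefore define a non-atomic measure on $[0,1]$. Call it $\nu_\mu$ when $w=0$. Koebe's theorem gives $H^u_\mu(w)\asymp H_\mu^u(0)$ and $|H^u_\mu(w)-H^u_\mu(w')|\le C|w-w'|H^u_\mu(0)$. By the Radon--Nikodym theorem,
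\[
H^u_\mu(w)=\int_{I_u}q_\mu(t,w)\,\nu_\mu(dt),
\]
where $q_\mu\asymp1$ is locally Lipschitz in $w$, uniformly in $t$. Let $\mathcal B$ be a complex Brownian motion with $\E|\mathcal B(t)|^2=t$. The equation
\begin{equation}\label{sde}
dW(t)=\sigma\sqrt{q_\mu(t,W(t))}\;d\mathcal B\big(\nu_\mu[0,t]\big),\qquad 0\le t\le1,
\end{equation}
then has a unique solution up to its exit from any compact subset of $V$.

We claim that $W_{\lfloor tN\rfloor}$ converges to this solution if the cascade is non-real or $\kappa=0$. Take a smooth cutoff $\chi$, compactly supported in $V$ and equal to $1$ near $\overline U$. Put $\eps_j=\eps|b_j(0)|$ and $X_j=\eps_j|\xi_j|$. Theorem~\ref{T1} and~\eqref{max} give $\sum\eps_j^2=O(1)$ and $\max\eps_j\to0$. By dominated convergence,
\begin{equation}\label{lind}
\sum_j\E\min(X_j^2,X_j^3)\to0 .
\end{equation}
Modify~\eqref{chain} by replacing $\eps$ with $\chi(W_{j-1})\eps$ and omitting every kick with $X_j>c$. For small $c$, Koebe's theorem shows that the modified chain is always defined. By~\eqref{lind}, with probability tending to one no kick is omitted. Taylor's formula gives $|W_j-W_{j-1}|\le CX_j$ and
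\[
W_j-W_{j-1}=\chi\eps b_j\xi_j+\tfrac12\chi^2\eps^2b_jb_j'\xi_j^2+O\big(\min(X_j^2,X_j^3)\big),
\]
with all coefficients evaluated at $W_{j-1}$. Let $\phi$ be a real test function with three bounded derivatives. Up to the errors summed in~\eqref{lind}, the conditional mean of $\phi(W_j)-\phi(W_{j-1})$ is
\begin{equation}\label{gen}
\chi^2\eps^2\Big[\,|b_j|^2\phi_{w\bar w}+\mathrm{Re}\,\big(\kappa\,(b_j^2\phi_{ww}+b_jb_j'\phi_w)\big)\Big].
\end{equation}

The conditional mean and variance of each increment are $O(\eps_j^2)$. The sums $\sum_{j\le tN}\eps_j^2$ converge uniformly to the continuous function $\sigma^2\nu_\mu[0,t]$. So the processes $W_{\lfloor tN\rfloor}$ are tight by Aldous's criterion~\cite[Chapter VI]{JS}, and by~\eqref{lind} all their limits are continuous.

Now sum~\eqref{gen} over the blocks of depth $m$, freezing $W$ at the start of each block. The error is bounded by a constant times the largest oscillation of $W$ within a block. It vanishes as $k\to\infty$ and then $m\to\infty$. In each block the first term converges to $\sigma^2\chi^2H^u_\mu\phi_{w\bar w}$. For a non-real cascade, the block sum of $\eps^2b_j^2$ tends to zero locally uniformly, by the last assertion of Theorem~\ref{T1}. This sum is holomorphic, so its derivative $2\eps^2\sum b_jb_j'$ also tends to zero. Thus the terms with $\kappa$ disappear.

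For every limit process, therefore,
\[
\phi(W(t))-\sigma^2\int_0^t\chi^2\,q_\mu\,\phi_{w\bar w}\;d\nu_\mu
\]
is a martingale. This is the martingale problem for~\eqref{sde} with the coefficient multiplied by $\chi$. That coefficient is globally Lipschitz, so the solution is unique, and the claim follows.

The argument allows the initial points to vary with $k$ as long as they converge, and $f_k\to g_\mu$ uniformly near $\overline U$. After cutting off $f_k$ and $g_\mu$ away from $\overline U$, the Markov property extends the convergence to any fixed number of periods. Finally, Skorokhod's representation theorem makes the convergence uniform on a common probability space. The modifications then have no effect until the limit leaves $U$.

Let $W^k(t)$ be the process obtained by joining successive periods of~\eqref{chain}, each on a unit time interval, so that $W^k(m)=A_kz_{mp^k}$. We can now state the scaling property.

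\begin{theorem}\label{T2}
Suppose that the cascade is non-real, or that $\kappa=0$. Let $W$ start at $x$, jump from $W(m)$ to $g_\mu(W(m))$ just after each integer time $m\ge0$, and follow~\eqref{sde} on each interval $(m,m+1]$ with a new Brownian motion. Under the scaling~\eqref{scale}, for any $\sigma>0$ and any $M$, the processes can be coupled so that $W^k-W\to0$ in probability, uniformly for $t\le M$ before the first exit of $W$ from $U$. The law of $W$ does not depend on the distribution of the noise.
\end{theorem}

Thus dividing $\lambda-\lambda_c$ by $\delta$ and $\eps$ by $\gamma$ asymptotically reproduces the same random process, on a time scale $p$ times longer. To first order in $\sigma$, the displacement $W(1)-g_\mu(x)$ is a circular Gaussian variable of variance $\sigma^2H_\mu(g_\mu(x))$. At $\mu=0$ this is the linear law of~\cite{IKO}. The hypothesis of the theorem cannot be dropped: in a real cascade with real $\mu$, $x$ and $\xi_n$, the orbit stays on the real axis. In a non-real cascade, even purely real noise becomes isotropic.

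\section{MODEL MAP AND NOISE THRESHOLDS}

Theorem~\ref{T2} describes a fixed number of periods. To study longer times, consider any $\lambda$ for which $f$ has an attracting cycle $x_1,\dots,x_N$ with multiplier $\rho$, and put $\eta=1-|\rho|$. Section~2 is not used until after Theorem~\ref{T3}.

Let $D_j$ be the Fatou component containing $x_j$, numbered so that $0\in D_N$; indices are taken modulo $N$. Choose a conformal map $F_N:\D\to D_N$ with $F_N(0)=x_N$, and let $F_j=f^{-(N-j)}\circ F_N:\D\to D_j$. The conformal radius $R_j=|F_j'(0)|$ lies between one and four times the distance from $x_j$ to the Julia set. Put
\[
S=\sum_{j=1}^N1/R_j .
\]

We have $f\circ F_N=F_1\circ B$, where $B$ is a Blaschke product of degree two with $B(0)=0$ and $|B'(0)|=|\rho|$. Its second zero has modulus $|\rho|$, so
\[
\frac{|\rho|-|w|}{1-|\rho||w|}\le\frac{|B(w)|}{|w|}\le\frac{|\rho|+|w|}{1+|\rho||w|}.
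\]
Consequently
\begin{equation}\label{B}
\eta|w|\,\frac{1-|w|}{1+|w|}\le|w|-|B(w)|\le\eta|w|\,\frac{1+|w|}{1-|w|}.
\end{equation}
Start~\eqref{model} at $z_0=x_N$ and write $z_n=F_n(w_n)$. Just before the $n$th kick the coordinate is $w_n^-=B(w_{n-1})$ if $n\equiv1\pmod N$, and $w_n^-=w_{n-1}$ otherwise. With $\ell(r)=r/(1+r)^2$, Koebe's theorem~\cite{CG} reads
\begin{equation}\label{koebe}
R_j\,\ell'(|w|)\le|F_j'(w)|\le R_j\frac{1+|w|}{(1-|w|)^3}.
\end{equation}
Integrate the left inequality along the kick. For $|\xi_n|\le1$ we find that $z_n\in D_n$ and
\begin{equation}\label{step}
\ell(|w_n|)\le\ell(|w_n^-|)+\eps/R_n,
\end{equation}
provided the right-hand side is less than $\ell(1)=1/4$.

Let $\eps_\infty$ be the supremum of the amplitudes for which the orbit is bounded for every sequence $|\xi_n|\le1$. This is the bifurcation radius of~\cite{W}, the largest amplitude admitting a nonempty compact invariant set in the plane. Indeed, for $\eps>0$ such a set has interior and lies in the filled Julia set, so it contains the cycle.

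For a lower bound choose $r$ with $\ell(r)=1/8$. The function $\ell$ is concave on $[0,1]$. By~\eqref{B} and the maximum principle, $|w|\le r$ implies
\[
\ell(r)-\ell(|B(w)|)\ge\ell'(r)\,\eta r\frac{1-r}{1+r}=\eta\,\ell(r)\big(1-4\ell(r)\big)=\frac{\eta}{16}.
\]
By~\eqref{step}, the kicks of one period raise $\ell$ by at most $\eps S$. So $|w_n|\le r$ for all $n$ if $\eps S\le\eta/16$.

For an upper bound take $\eps<\eps_\infty$ and $\xi_n=y\zeta_n$, with $|\zeta_n|=1$ and $y\in\D$. The point $z_n(y)$ is a polynomial in $y$. It lies in the interior of the filled Julia set, since we may vary the last kick and then switch off the noise. By connectedness, $z_n(\D)\subset D_n$, and the Schwarz lemma gives $|z_n'(0)|\le R_n$. For $n=mN$ we have
\[
z_n'(0)=\eps\sum_{i=1}^n\zeta_i\,(f^{n-i})'(x_i).
\]
The moduli of the derivatives are $|\rho|^lR_N/R_j$, for $0\le l<m$ and $1\le j\le N$. Choose the $\zeta_i$ to align all the terms and let $m\to\infty$. This gives $\eps S\le\eta$.

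Consider now a finite observation time, with $\xi_n$ independent and uniform in $\D$. Fix any $r\in(0,1)$ and call $F_n(\{|w|<r\})$ the \emph{core} of $D_n$. Let $T$ be the first time the orbit is outside the core. Until Theorem~\ref{T3}, all constants depend only on $r$. Put $L=\lceil1/\eta\rceil$, so that $1\le L\eta\le2$, and call $LN$ steps an \emph{epoch}. With $a_n=1/R_n$, define
\begin{equation}\label{K}
K(t)=\max\Big\{\sum_{n=1}^{LN}\tau_na_n:\ 0\le\tau_n\le1,\ \sum\tau_n^2\le t^2\Big\}.
\end{equation}
For $t,t'\ge1$ we have $\|a\|_2\le K(t)\le t\|a\|_2$ and $K(t)\le K(t't)\le t'K(t)$. We shall prove that, for all $t\ge1$ and integers $M\ge1$,
\begin{align}
\eps K(t)\le1/C\ &\Longrightarrow\ \Prob(T\le MLN)\le Me^{-t^2},\label{low}\\
\eps K(t)\ge C\ &\Longrightarrow\ \Prob(T>MLN)\le\exp\big(-Me^{-t^2}/C\big).\label{high}
\end{align}

Suppose first that $\eps K(t)$ is small. Then every $\eps a_n$ is small. By~\eqref{koebe} and~\eqref{step}, the jumps $\Delta_n=w_n-w_n^-$ satisfy $|\Delta_n|\le C\eps a_n$ for $n\le T$. They have zero conditional mean, by the mean value property of $F_n^{-1}$. Set $\Delta_n=0$ for $n>T$. A kick changes $|w|^2$ by
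\[
2\,\mathrm{Re}\big(\overline{w_n^-}\Delta_n\big)+|\Delta_n|^2 .
\]
Over an epoch, the second terms add up to at most $C\eps^2K(t)^2$.

To bound the first terms, separate the $\lfloor t^2\rfloor$ largest weights $a_n$. Their sum is at most $K(t)$. Let $a_*$ be the largest of the remaining weights and $\Sigma$ their Euclidean norm. If $ta_*\le\Sigma$, then $\tau_n=ta_n/\Sigma$ on those weights is admissible in~\eqref{K}, so $t\Sigma\le K(t)$. Otherwise $t\Sigma\le t^2a_*\le2K(t)$. Apply the maximal Azuma inequality to the remaining terms. With probability at least $1-2e^{-2t^2}\ge1-e^{-t^2}$, the net contribution of the kicks to $|w|^2$ over every time interval of the epoch is at most $\omega=C\eps K(t)$.

Assume that this event occurs, that $\omega<r^2/4$, and that $|w|^2\le r^2/2$ at the start of the epoch. Since $B$ does not increase $|w|$, the orbit stays in the core. If $|w|^2\le r^2/4$ at some moment, the epoch ends with $|w|^2\le r^2/2$. Otherwise, by~\eqref{B}, the $L$ applications of $B$ lower $|w|^2$ by at least $cL\eta\ge c$. This exceeds $\omega$ when $\eps K(t)$ is small enough, so again the epoch ends with $|w|^2\le r^2/2$. A union bound over the epochs proves~\eqref{low}.

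For~\eqref{high}, start an epoch anywhere in the core. Call step $n$ \emph{risky} if the closed disk of radius $\eps$ about $F_n(w_n^-)$ is not contained in $D_n$. Such a step leaves the core with probability at least $c$. Indeed, by~\eqref{koebe} the core lies within $C_1R_n$ of the center of this disk, and at distance at least $c_1R_n$ from the complement of $D_n$. If $\eps\ge2C_1R_n$, the core covers at most a quarter of the disk. If not, the disk has radius between $c_1R_n$ and $2C_1R_n$ and contains a point outside $D_n$. It therefore contains a disk of radius $c_1R_n/2$ that misses the core.

Stop the process on leaving the core, or just before the first risky kick. Let $(\tau_n)$ attain the maximum in~\eqref{K}. Until the process stops, multiply the density of $\xi_n$ by $1+\tau_n\mathrm{Re}(\zeta_n\xi_n)$, where $|\zeta_n|=1$ and $\zeta_n$ depends on the past. Call the new law $\tilde\Prob$. Expand $F_n^{-1}$ in a power series on the disk of the kick. By rotation invariance only the constant and linear terms contribute, and the new conditional mean of $w_n$ is exactly
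\[
w_n^-+\frac{\eps\tau_n\bar\zeta_n}{4F_n'(w_n^-)} .
\]
Choose $\zeta_n$ so that this shift points away from the origin. By~\eqref{koebe}, the kick then raises the mean of $|w|$ by at least $c\eps\tau_na_n$. By~\eqref{B}, the applications of $B$ during the epoch lower $|w|$ by at most $CL\eta\le2C$. Since $|w|<1$ for the stopped process,
\[
1\ge c\,\eps K(t)\,\tilde\Prob(\text{no stop in the epoch})-2C .
\]
So $\tilde\Prob(\text{stop})\ge1/2$ when $\eps K(t)$ is large. The second moment of $d\tilde\Prob/d\Prob$ under $\Prob$ is at most $\prod(1+\tau_n^2/4)\le e^{t^2/4}$. The Cauchy--Schwarz inequality gives $\Prob(\text{stop})\ge e^{-t^2/4}/4$. Hence each epoch produces an exit with conditional probability at least $ce^{-t^2}$, which proves~\eqref{high}.

Define the amplitude tolerated for $M$ epochs as
\[
\eps_M=\sup\{\eps:\ \Prob(T>MLN)\ge1/2\}.
\]
Taking $t^2=\log 2M$ in~\eqref{low} and $t^2=\frac12\log M$ in~\eqref{high}, we arrive at the following law.

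\begin{theorem}\label{T3}
For every attracting cycle of the quadratic map,
\begin{equation}\label{main}
\frac1{16}\,\frac{1-|\rho|}{\sum_j1/R_j}\le\eps_\infty\le\frac{1-|\rho|}{\sum_j1/R_j}.
\end{equation}
For noise uniform in the disk there are $C$ and $M_0$, depending only on $r$, such that
\[
C^{-1}\le\eps_M\,K\big(\sqrt{\log M}\big)\le C\qquad\text{for all }M\ge M_0 .
\]
\end{theorem}

The published values agree with~\eqref{main}. At $\lambda=0$ we have $S=1$ and $\eps_\infty S=1/4$. At $\lambda=1$ we have $S=6$, and the bounds of~\cite{W}, which are sharper at this parameter, give $0.23<\eps_\infty S<0.24$.

Let us return to a cascade and take $\lambda=\lambda_k$, so that $N=p^k$, $x_N=0$ and $L=1$. Since $f^N(z)=-A_kz^2+\dots$ and $|B(w)|=|w|^2$, we have $R_N=1/|A_k|$. Thus $a_j=|\hat b_j|$, where
\[
\hat b_j=A_k\,(f^{N-j})'(x_j).
\]
Fix $m$ so large that (R2) and (R3) apply at level $k-m$ and the critical orbit of $g_{\mu_*\delta^{-m}}$ lies in $U$. Put $y_l=f_{k-m}^l(0)$, and write $j=(l-1)p^{k-m}+j'$ with $1\le l\le p^m$ and $1\le j'\le p^{k-m}$. By~\eqref{Psi},
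\[
\hat b_j=\frac{(f_{k-m}^{p^m-1})'(y_1)\,(f_{k-m}^{p^m-l})'(y_l)}{\Psi_{k-m,j'}'(y_l)} .
\]
By (R3) the numerators have nonzero limits. Theorem~\ref{T1} therefore gives
\begin{equation}\label{centre}
\sum_ja_j^s\asymp\gamma_s^{sk},\qquad \Big|\sum_j\hat b_j\Big|\le C\theta^k\gamma_1^k .
\end{equation}
Together with Theorem~\ref{T3}, the first relation gives $\eps_\infty\asymp\gamma_1^{-k}$, and $\eps_M\asymp\gamma^{-k}$ for fixed $M\ge M_0$.

The second relation compares $\gamma_1$ with $\delta$. Differentiating $\rho=\prod(-2x_j)$ at $\lambda_k$ gives $d\rho/d\lambda=-2\sum\hat b_j$. The multiplier maps a hyperbolic component conformally onto $\D$~\cite{CG}. Let $d_k$ be the distance from $\lambda_k$ to the boundary of the Mandelbrot set. Koebe's quarter theorem and (R3) give
\[
c\,(\theta\gamma_1)^{-k}\le d_k\le|\lambda_k-\lambda_c|\le C|\delta|^{-k}.
\]
Hence $|\delta|<\gamma_1$, and $\eps_\infty(\lambda_k)/d_k\le C\theta^k$.

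It remains to describe the crossover. Let $M=\lceil\exp\beta^k\rceil$ with $\beta>1$. We need the growth rate of $K(t)$ at $t^2=\beta^k$. Put $\Pi(s)=\log\Lambda(s)$ and
\[
G(s)=\frac{\Pi(s)}s+\Big(1-\frac1s\Big)\log\beta,\qquad E(s)=\Pi(s)-s\Pi'(s).
\]
For $1\le s\le2$, H\"older's inequality gives $K(t)\le(t^2)^{1-1/s}\|a\|_s\le Ce^{kG(s)}$.

For the converse, give the index $j$ a probability proportional to $a_j^s$. Apply the exponential Chebyshev inequality, using~\eqref{centre} at exponents near $s$ and the differentiability of $\Pi$. It shows that $k^{-1}\log a_j\to\Pi'(s)$ in probability. So there is a set $J$ of $e^{kE(s)+o(k)}$ indices on which $a_j=e^{k\Pi'(s)+o(k)}$. Taking $\tau_j=\min(1,t|J|^{-1/2})$ on $J$, we obtain
\begin{equation}\label{rate}
\liminf_{k\to\infty}\frac{\log K(t)}k\ge\Pi'(s)+\min\Big(E(s),\frac{E(s)+\log\beta}2\Big).
\end{equation}
Choose $s$ to minimize $G$ on $[1,2]$, and note that $G'(s)=(\log\beta-E(s))/s^2$. At an interior minimum $E(s)=\log\beta$. If the minimum is at $s=1$, then $E(s)\le\log\beta$, and if it is at $s=2$, then $E(s)\ge\log\beta$. In each case the right-hand side of~\eqref{rate} equals $G(s)$. This completes the proof of our last result.

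\begin{theorem}\label{T4}
For every cascade, $\gamma_1>\max(\gamma,|\delta|)$. At the superstable parameters $\lambda_k$,
\[
\eps_\infty\asymp\gamma_1^{-k},\qquad \eps_M\asymp\gamma^{-k}\quad\text{for fixed }M\ge M_0,
\]
and $\eps_\infty$ is exponentially smaller than the distance to the boundary of the Mandelbrot set. For $M=\lceil\exp\beta^k\rceil$ with $\beta>1$,
\[
\lim_{k\to\infty}\eps_M^{-1/k}=\min_{1\le s\le2}\gamma_s\,\beta^{1-1/s}.
\]
\end{theorem}

This factor tends to $\gamma$ as $\beta\to1$. By H\"older's inequality it equals $\gamma_1$ for $\beta\ge p$.

\section{CONCLUSION}

We have shown that the noise scaling found in~\cite{IKO} for period tripling holds for all stationary cascades of the complex quadratic map, and at noise levels where the response is fully nonlinear. The limit is a planar diffusion run on a universal clock. In non-real cascades it does not depend on the shape or orientation of the noise.

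The constant $\gamma$ counts the levels visible over a limited number of periods, which is about $\log(1/\eps)/\log\gamma$. Under bounded noise only about $\log(1/\eps)/\log\gamma_1$ levels survive forever. For example, let the noise be uniform in a disk of radius $\eps_0\gamma^{-k}$ at $\lambda=\lambda_k$. However small $\eps_0>0$ is, this exceeds $\eps_\infty$ for large $k$, and by~\cite{W} the critical orbit then escapes to infinity almost surely. Outside cascades, Theorem~\ref{T3} gives the threshold at every hyperbolic parameter of the Mandelbrot set.

We have not computed $\gamma_1$. For tripling, Theorem~\ref{T1} and the numerical value of $\gamma$ in~\cite{IKO} place it between $12.2$ and $21.2$. Our finite-time results follow the orbit until it leaves $U$ or the core. The further time needed to reach infinity, and the best constants in~\eqref{main}, remain to be determined.

\end{document}
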